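# Parity-unimodality of the q-multinomial necklace polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be a composition of $n$ and let $d=\gcd(\alpha)$. We prove that $(1+q)\frac{[d]}{[n]}{n\brack\alpha}$ is unimodal. The case $d=1$ proves a conjecture of Stucky, and the case of two parts proves a conjecture of Xin and Zhong.

## 1. Introduction

Write $[m]=[m]_q=1+q+\dots+q^{m-1}$. For positive integers $\alpha=(\alpha_1,\dots,\alpha_r)$ with sum $n$ and greatest common divisor $d$, put
$$F_\alpha(q)=\frac{[d]}{[n]}{n\brack\alpha}=[d]\,\frac{[n-1]!}{[\alpha_1]!\cdots[\alpha_r]!}=\sum_{j=0}^D f_jq^j .$$
A polynomial is *parity-unimodal* if its even-indexed and odd-indexed coefficients each form a unimodal sequence.

**Previous results.** Stucky [Stu, Conjecture 1.1] conjectured that $F_\alpha$ is parity-unimodal whenever $d=1$, and checked this for $n\le30$. Building on Haiman [Hai] and Berest–Etingof–Ginzburg [BEG], he proved it for the rational Schröder family $\alpha=(j,b-j,c-j)$ with $\gcd(b,c)=1$ [Stu, Theorem 1.2]. Galashin and Lam [GL] proved a $q,t$-refinement of the case $j=0$.

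Xin and Zhong [XZ, Conjecture 4] conjectured parity-unimodality for $r=2$ and arbitrary $d$, and proved it when one part is at most $5$. Recent related papers prove nonnegativity of other quotients by $[n]$ [Pre] and unimodality of the $q$-super Catalan polynomials [Qin]. To my knowledge both conjectures have remained open. We prove a common generalization.

**Theorem 1.** *For every $\alpha$, the polynomial $(1+q)F_\alpha(q)$ is unimodal. In particular, $F_\alpha$ is parity-unimodal.*

The factor $1+q$ cannot be dropped in general: $F_{(2,2,3)}$ has coefficients $1,1,3,3,5,4,5,3,3,1,1$. The main step of the proof shows that it can be dropped for large parameters.

**Theorem 2.** *Let $r\ge3$ and $\alpha_1\le\dots\le\alpha_r$. Let $k$ be the largest sum of a subcollection of the parts that does not exceed $n/2$, and put*
$$\rho=\tfrac{r-1}2,\qquad J=\tfrac12\min\{\alpha_1(n-\alpha_1),\ \alpha_2(n-\alpha_1-\alpha_2)\}.$$
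*If*
$$n\ge1152\rho,\qquad k\ge384\rho,\qquad J\ge69000\rho^3,\tag{1}$$
*then $F_\alpha$ is unimodal, and $f_j^2>f_{j-1}f_{j+1}$ for $J<j\le D/2$.*

We also remove the coprimality hypothesis from Stucky's theorem.

**Theorem 3.** *Let $b,c\ge1$, $g=\gcd(b,c)$ and $0\le j\le\min(b,c)$. Then*
$$(1+q)\,[g]\,\frac{[b+c-j-1]!}{[j]!\,[b-j]!\,[c-j]!}$$
*is a unimodal polynomial.*

For $g=1$ this is Stucky's theorem. Indeed, the factorial quotient is then palindromic of even degree $(b-1)(c-1)-j(j-1)$, and for such polynomials the two formulations are equivalent.

Section 2 shows that a minimal counterexample to Theorem 1 involves so many distinct primes that it satisfies (1). Section 3 proves Theorem 2, and Section 4 proves Theorem 3 using known results on knot homology. The proof of Stucky's conjecture does not need Section 4. No computer search is used, and all numerical constants come from evaluating elementary functions.

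## 2. Reduction to Theorems 2 and 3

Gaussian binomials are palindromic and unimodal. A product of palindromic unimodal polynomials with nonnegative coefficients is again of this kind [Sta].

The following basic facts are known (compare [And]). A primitive $\ell$-th root of unity is a zero of ${n\brack\alpha}$ of order $\lfloor n/\ell\rfloor-\sum_i\lfloor\alpha_i/\ell\rfloor$. This order is positive if $\ell\mid n$ and $\ell\nmid d$. So $F_\alpha$ is a palindromic polynomial of degree $D\le\deg{n\brack\alpha}\le n^2/2$. The formula
$$F_\alpha=\frac{[d]}{1-q^n}\cdot(1-q){n\brack\alpha}\tag{2}$$
shows that $f_j\ge0$ for $j\le D/2$, and hence for all $j$.

If $(1+q)F_\alpha$ is unimodal, then $f_j\ge f_{j-2}$ for $j\le D/2+1$ and $f_j\le f_{j-2}$ for $j\ge D/2+1$. So $F_\alpha$ is parity-unimodal.

**Proof of Theorem 1.** Take a counterexample with $r$ minimal and $\alpha_1\le\dots\le\alpha_r$. The case $r=1$ is trivial, and $r=2$ is Theorem 3 with $j=0$. So $r\ge3$. We show that (1) holds, which contradicts Theorem 2.

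If $\beta$ is obtained from $\alpha$ by merging $\alpha_i$ and $\alpha_j$, or by deleting $\alpha_i$, and if $\gcd(\beta)=d$, then respectively
$$F_\alpha=F_\beta{\alpha_i+\alpha_j\brack\alpha_i}\qquad\text{or}\qquad F_\alpha=F_\beta{n-1\brack\alpha_i}.$$
By minimality, every merge and every deletion must therefore increase the gcd.

Put $x_i=\alpha_i/d$ and $x_0=-n/d$. Then for each pair $\{i,j\}\subset\{0,\dots,r\}$ there is a prime $p_{ij}$ dividing every $x_l$ with $l\notin\{i,j\}$. Since $\sum x_l=0$, this prime divides $x_i+x_j$. Since the $x_l$ have gcd $1$, it divides neither $x_i$ nor $x_j$. Hence **the primes $p_{ij}$ are distinct**, and each $x_l$ is divisible by $\binom r2$ of them.

If $r\ge4$, then $\alpha_1\ge30030\cdot17^{\binom r2-6}\ge400\rho^2$. Now (1) follows from $n\ge4\alpha_1$, $k\ge\alpha_1$ and $J\ge\alpha_1^2/2$.

Let $r=3$. Write $(a,b,c)=(x_1,x_2,x_3)$, $m=a+b+c$ and $X=a(b+c)$. We have $k\ge a+b$ if $c\ge m/2$, and $k\ge c\ge m/3$ otherwise. So it suffices to prove
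$$m\ge1152,\qquad a+b\ge384,\qquad bc\ge138000,\qquad X\ge138000 .$$

*Case 1: $a,b,c$ are all odd.* All six primes $p_{ij}$ are then odd. Therefore
$$a\ge105,\qquad ab\ge3^2\cdot5\cdot7\cdot11\cdot13,\qquad abcm\ge(3\cdot5\cdot7\cdot11\cdot13\cdot17)^2=255255^2.$$
By the AM–GM inequality, $a+b>424$ and $m^4\ge27abcm>1151^4$. Since $am\le3bc$, we get $bc\ge255255/\sqrt3>147000$. Finally,
$$6.5\cdot10^{10}<abcm\le\frac{X^2}4\Big(1+\frac X{a^2}\Big)\le\frac{X^2}4\Big(1+\frac X{105^2}\Big),$$
which forces $X>138000$.

*Case 2: one of $a,b,c$ is even.* By Theorem 3, no two of $a+b$, $a+c$, $b+c$ are coprime. Choose common prime factors $h_1,h_2,h_3$ for the three pairs.

If $h_i$ divided one of $a,b,c,m$, it would divide all four. So each $h_i$ is odd and differs from every $p_{jl}$. The $h_i$ are distinct, since an odd prime dividing all three sums divides $a$, $b$ and $c$. We thus have nine distinct primes.

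Each of the three sums is divisible by two of the $h_i$ and two of the $p_{ij}$. The product $ab(a+b)$ is divisible by $p_{03}^3$ and by seven other primes. Hence
$$(a+b)^3\ge4ab(a+b)\ge4\cdot2^3\cdot(3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19)>537^3.$$
The product of the first nine primes is $223092870$, so
$$(b+c)^3\ge(a+b)(a+c)(b+c)\ge(h_1h_2h_3)^2\prod p_{ij}\ge105\cdot223092870>2800^3.$$
Thus $m>2800$ and $bc>268\cdot1400$. Since $a\ge p_{02}p_{03}p_{23}$, the same chain gives
$$X^3\ge(2\cdot3\cdot5)^4(7\cdot11\cdot13)^2(17\cdot19\cdot23)>138000^3.\qquad\blacksquare$$

## 3. Proof of Theorem 2

Assume (1) and write $F=F_\alpha$. We use exponential tilting and Fourier inversion, in the spirit of Odlyzko and Richmond [OR].

### 3.1. Reduction to an integral

By (2),
$$(1-q)F=\frac{[d]}{1-q^n}\cdot(1-q){n\brack\alpha_1}\cdot(1-q){n-\alpha_1\brack\alpha_2}\cdot{n-\alpha_1-\alpha_2\brack\alpha_3,\dots,\alpha_r}.$$
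Each of the four factors has nonnegative coefficients in degrees at most $J$. So $f_j\ge f_{j-1}$ for $j\le J$.

It remains to prove $f_j^2>f_{j-1}f_{j+1}$ for $J<j\le D/2$. By symmetry this gives $f_j>f_{j-1}$ at $j=\lfloor D/2\rfloor$, and then throughout the range by downward induction.

Fix such a $j$. For $t\ge0$ consider the probability distribution $\pi_l=f_le^{-tl}/F(e^{-t})$. Its mean decreases continuously from $D/2$ to $0$, so we can fix $t$ so that the mean is $j$. Let $\sigma^2$ be the variance, and put
$$\phi(\theta)=e^{ij\theta}\frac{F(e^{-t-i\theta})}{F(e^{-t})},\qquad \mathcal I=\sigma^3\int_0^\pi4\sin^2(\theta/2)\,\operatorname{Re}\phi(\theta)\,d\theta .$$
Fourier inversion gives $2\pi_j-\pi_{j-1}-\pi_{j+1}=\mathcal I/(\pi\sigma^3)$. By AM–GM, **it suffices to prove $\mathcal I>0$.**

For $0\le s<n$ define
$$N(s)=\sum_i\min(s,\alpha_i)-s,\qquad \nu(s)=N(\lfloor s\rfloor)-\mathbf 1_{s\ge d}.$$
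The function $N$ is concave, vanishes at $0$, has slopes in $[-1,r-1]$, and increases on $[0,d]$. Also $\alpha_i\le k$ for $i<r$, and $\sum_i\min(s,\alpha_i)\ge\min(s,k)+\min(s,n-k)$. It follows that
$$\min(s,k,n-s)\le N(s)\le\min(2\rho s,\,2\rho k,\,n-s),\qquad \max(0,N-r)\le\nu\le N.\tag{3}$$

Comparing exponents shows that $F=\prod_{l=1}^{n-1}\big(\frac{1-q^{l+1}}{1-q^l}\big)^{\nu(l)}$. With $B(z)=z/(e^z-1)$, this gives
$$\log F(e^{-z})=\int_0^n\nu(s)B(sz)\,\frac{ds}s\qquad(\operatorname{Re}z>0\text{ or }|z|<2\pi/n).$$
Put $\psi=B''$ and $E(x,\xi)=B(x+i\xi)-B(x)-i\xi B'(x)$. Then
$$j=-\int_0^n\nu(s)B'(st)\,ds,\qquad \sigma^2=\int_0^n\nu(s)s\psi(st)\,ds,\qquad \log\phi(\theta)=\int_0^n\nu(s)E(st,s\theta)\frac{ds}s.\tag{4}$$
When $t=0$, the last formula is used only for $\theta<2\pi/n$.

### 3.2. The kernel

Let $w(x)=(x/2)^2/\sinh^2(x/2)$, so that $x\psi(x)=-w'(x)$. We have $\int_0^\infty B=\pi^2/6$, and integration by parts gives $\int_0^\infty x^2\psi=\pi^2/3$ and $\int_0^\infty x^4\psi=4\pi^4/5$.

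**Lemma 4.** *The function $\psi$ is positive and decreasing on $[0,\infty)$, with $\psi(0)=1/6$. For $x,\xi\ge0$ the following hold.*

*(a) If $\xi\le2$ or $x\ge4$, then $0\le\operatorname{Im}E\le\psi(x)\xi^3/6$.*

*(b) If $\xi<2\pi$ or $x\ge4$, then for every $u\in[\frac13,1]$,*
$$-\operatorname{Re}E\ge\psi(x)\,\xi^2\big(u(1-\xi^2/24)-u^2/2\big).$$

*Proof.* By continuity we may assume $x,\xi>0$. Put
$$y=\tfrac x2,\quad\omega=\tfrac\xi2,\quad H=\sinh^2y,\quad S=\sin^2\omega,\quad Y=y\coth y-1=\sum_{l\ge1}\frac{2y^2}{y^2+\pi^2l^2},\quad A=\frac YH.$$
Primes on $Y$ and $A$ denote derivatives in $y$. From $B(x)=1-y+Y$ one computes $\psi(x)=A/2$, $HA'=3Y'-2y$, and
$$-\operatorname{Re}E=\frac{S(Y+1)-\omega\sin\omega\cos\omega}{H+S},\qquad \operatorname{Im}E=\frac{y(\omega-\sin\omega\cos\omega)-\omega SY'}{H+S}.\tag{5}$$

We need two pairs of inequalities. The first is
$$\tfrac23(y-Y)\le Y'\le\tfrac23y.\tag{6}$$
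The upper bound follows from the series for $Y$, and it shows that $\psi$ decreases. The lower bound follows from
$$4e^xH(2Y+3Y'-2y)=e^{2x}+4(1-x)e^x-2x-5=\sum_{l\ge4}(2^l+4-4l)\frac{x^l}{l!}\ge0.$$

The second pair is
$$\tfrac23\omega S\le\omega-\sin\omega\cos\omega\le\tfrac4{15}\omega^3+\tfrac25\omega S.\tag{7}$$
The middle term equals $2\int_0^\omega\sin^2 v\,dv$. For $\omega\le\pi$ the lower bound holds because $\sin v/v$ decreases, and for $\omega>\pi$ it is immediate. The upper bound is equivalent to
$$\frac{\xi^3}3-4\xi-\xi\cos\xi+5\sin\xi=\sum_{l\ge3}(-1)^{l-1}\frac{(2l-4)\xi^{2l+1}}{(2l+1)!}\ge0.$$
For $\xi\le6$ the series alternates with decreasing terms. For $\xi>6$ the left side is at least $\xi^3/3-5\xi-5>0$.

(a) Substituting (6) and (7) into (5) gives
$$0\le(H+S)\operatorname{Im}E\le\tfrac23\omega\big(\omega^2Y+(\tfrac25y-Y)(\omega^2-S)\big).$$
Since $\psi(x)\xi^3/6=\frac23\omega^3A$, it suffices to show $(\frac25y-Y)(\omega^2-S)\le\omega^2SA$. If $y\ge5/3$, the left side is at most $0$, because $Y\ge y-1$.

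If $y<5/3$, then $\omega\le1$ by hypothesis, so $\omega^2-S\le\omega^4/3\le\omega^2S/2$. The series for $Y$ gives $Y\ge\frac{y^2/3}{1+y^2/\pi^2}\ge y^2/4$. Hence
$$\tfrac25y-Y\le0.16<\frac{y^2}{2\sinh^2y}\le2A,$$
which proves (a).

(b) If $\omega<\pi$, then $1-\omega\cot\omega\ge\omega^2/3\ge SA$. By (5),
$$-\operatorname{Re}E\ge SA\ge\tfrac12\psi(x)\xi^2\max(0,1-\xi^2/24)^2,$$
and the claim follows by taking a tangent line. If $\omega\ge\pi$, then $y\ge2$ and $Y\ge1$, so $-\operatorname{Re}E\ge-\omega/(2H)\ge-\omega\psi(x)$. The claimed lower bound is at most $-\frac23\omega^2\psi(x)$, which is smaller. ∎

### 3.3. The scale

Put $L=\min(4n/5,\,5/t)$, with $L=4n/5$ if $t=0$, and put $Q=\sigma^2/L^2$.

**Lemma 5.** *We have $L\ge720\rho$, and*
$$8.6\le Q\le\rho\min(0.261k,\ 0.0543L),\qquad \int_0^n\nu(s)s^3\psi(st)\,ds\le L^2\sigma^2.$$

*Proof.* Bounds involving $1/t$ are vacuous when $t=0$. By (3) and (4), $69000\rho^3<j\le\rho\pi^2/(3t^2)$. So $1/t\ge144\rho$, and $L\ge720\rho$.

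Let $I_p=\int_0^nN(s)s^p\psi(st)\,ds$. Substitute $s=Lx/5$ with $0\le x<25/4$. Then $\psi(st)\ge\psi(x)$, and by (1) and (3),
$$N(s)\ge\rho\min\{144x,\ 384,\ 1152(1-4x/25)\}.$$
Integrating by parts, we obtain
$$\frac{25I_1}{\rho L^2}\ge144\int_0^{8/3}w-184.32\int_{25/6}^{25/4}w .$$
The first term exceeds $308$, because $w(x)\ge1-x^2/12$. The subtracted term is below $83$, because $w$ decreases, $w(25/6)<0.278$ and $w(5)<0.171$. So $I_1\ge9\rho L^2$.

Next,
$$\int_0^ns\psi(st)\,ds\le\min(n^2/12,\ t^{-2})\le0.1303L^2.\tag{8}$$
Since $r\le3\rho$, (3) gives $I_1\ge\sigma^2\ge I_1-0.391\rho L^2$. Therefore $Q\ge8.6$ and $\sigma^2\ge0.95I_1$.

The three upper bounds on $N$ in (3), together with (8), give
$$I_1\le0.261\rho kL^2,\qquad I_1\le\min\Big(\frac{2\pi^2\rho}{3t^3},\ \frac{n^3}{36}\Big)\le0.0543\rho L^3 .$$

Finally, $N(s)/s$, extended by zero for $s\ge n$, is nonincreasing. Apply Chebyshev's integral inequality with the measure $s^2\psi(st)\,ds$ on $(0,\infty)$, and again with $s^2\,ds$ on $(0,n)$. This gives
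$$\frac{I_3}{I_1}\le\min\Big(\frac{12\pi^2}{5t^2},\ \frac{3n^2}5\Big)\le0.95L^2.$$
So $I_3\le L^2\sigma^2$, and $\nu\le N$ gives the last claim. ∎

### 3.4. The range $\theta\le\sqrt{15}/L$

For $s\le n$, the definition of $L$ shows that $st\ge4$ or $s\theta\le\frac54L\theta$. So we may apply Lemma 4(a) in (4) when $L\theta\le1.6$, and Lemma 4(b) when $L\theta\le4$. Use Lemma 5, with the Cauchy–Schwarz inequality for (a) and with $u=1-L^2\theta^2/24$ for (b). We obtain
$$|\operatorname{Im}\log\phi(\theta)|\le\frac{\sigma^2L\theta^3}6\qquad(L\theta\le1.6),\tag{9}$$
$$|\phi(\theta)|\le\exp\Big(-\frac{\sigma^2\theta^2}2\Big(1-\frac{L^2\theta^2}{24}\Big)^2\Big)\qquad(L\theta\le4).\tag{10}$$
We always have $4\sin^2(\theta/2)\le\theta^2$, and $4\sin^2(\theta/2)\ge0.999\,\theta^2$ for $\theta\le5/L$.

**The interval $[0,3/\sigma]$.** Here $L\theta\le3/\sqrt Q<1.6$. By (9), the argument of $\phi$ is at most $4.5/\sqrt{8.6}<\pi/2$ in absolute value, so $\operatorname{Re}\phi\ge0$. Also $\operatorname{Re}\phi\ge1-\sigma^2\theta^2/2$, as for any centered distribution. The contribution to $\mathcal I$ is at least
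$$0.999\int_0^{\sqrt2}v^2(1-v^2/2)\,dv>0.37.\tag{11}$$

**The interval $[3/\sigma,\sqrt3/L]$.** By (10), the contribution has absolute value at most
$$\int_3^\infty v^2e^{-3v^2/8}\,dv\le\big(4+\tfrac{16}{27}\big)e^{-27/8}<0.16.\tag{12}$$

**The interval $[\sqrt3/L,\sqrt{15}/L]$.** We have $\frac v2(1-\frac v{24})^2>1.05$ for $3\le v\le15$. Since $Q\ge8.6$, (10) bounds the contribution in absolute value by
$$\tfrac13(15Q)^{3/2}e^{-1.05Q}<0.06.\tag{13}$$

### 3.5. Fixed points of a weighted permutation

Put
$$M=n-k,\qquad p_\ell=[M]_{e^{-\ell t}},\qquad P=p_1,\qquad\lambda=\frac{kP}{k+P}.$$
Then $P\ge p_2\ge p_3\ge\dots\ge1$. Since $M\ge5L/8$, we have $P\ge\int_0^{5L/8}e^{-5s/L}ds\ge0.191L\ge137\rho$. Lemma 5 gives $Q/\lambda=Q/k+Q/P\le0.55\rho$. Hence
$$\lambda\ge100\rho\ge100,\qquad Q\le0.0055\lambda^2.\tag{14}$$

Choose a permutation of $k$ letters with probability proportional to the product of the $p_\ell$ over its cycle lengths $\ell$. Let $C$ be its number of fixed points.

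**Lemma 6.** *For $0\le\eta\le1$ we have $\mathbb E\,\eta^C\le2e^{-\lambda(1-\eta)}$.*

*Proof.* Define polynomials $h_l(y)$ by $\sum_l h_l(y)z^l=\exp\big(yz+\sum_{\ell\ge2}p_\ell z^\ell/\ell\big)$, and write $h=h_k$. Then $h_l'=h_{l-1}$ and $\mathbb E\,\eta^C=h(\eta P)/h(P)$. For $y\ge0$, Newton's identities give
$$kh_k=yh_{k-1}+p_2h_{k-2}+\sum_{\ell\ge3}p_\ell h_{k-\ell},$$
$$\sum_{\ell\ge3}p_\ell h_{k-\ell}\le\sum_{\ell\ge2}p_\ell h_{k-1-\ell}=(k-1)h_{k-1}-yh_{k-2}.$$
Hence
$$kh\le(y+k-1)h'+(P-y)h''.$$

Let $G(y)=\cosh(\beta y)$ with $\beta=k/(k+P)<1$. On $[0,P]$,
$$(y+k-1)G'+(P-y)G''\le\beta(P+k-1)G<kG.$$

Let $\kappa>0$ be the maximum of $h/G$ on $[0,P]$, and suppose it is attained at some $y_0<P$. At $y_0$ we then have $h=\kappa G$, $h'=\kappa G'$ and $h''\le\kappa G''$. This holds even if $y_0=0$, because $h'(0)\ge0=G'(0)$. These relations contradict the two differential inequalities. So the maximum is attained at $P$, and
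$$h(\eta P)/h(P)\le\cosh(\lambda\eta)/\cosh\lambda\le2e^{-\lambda(1-\eta)}.\qquad∎$$

From now on let $q=e^{-t-i\theta}$ and $\eta=\eta(\theta)=|[M]_q|/P$. Put $V=\int_1^Ms\psi(st)\,ds$.

**Lemma 7.** *We have $V\ge0.0212L^2$, and $\eta^{-2}\ge1+4V\sin^2(\theta/2)$ for $0\le\theta\le\pi$.*

*Proof.* Since $t\le5/L$ and $M\ge5L/8$, we have $V\ge\frac{L^2}{25}\big(w(5/L)-w(25/8)\big)$. The first claim follows from $L\ge720$ and $w(25/8)<0.4695$.

For the second claim we may assume $t,\theta>0$ by continuity. Put $S_l=\sin^2(l\theta/2)$ and $H_l=\sinh^2(lt/2)$. Then
$$\eta^2=\frac{1+S_M/H_M}{1+S_1/H_1},\qquad 4V=\frac1{H_1}-\frac{M^2}{H_M}.$$
So the claim is equivalent to $S_M(1+4VS_1)\le M^2S_1$. As $\psi\le1/6$, we have $4V\le(M^2-1)/3$.

If $M\theta\ge2\pi$, then $M^2S_1\ge4$ and the inequality follows. Otherwise, use that $\gamma(x)=\csc^2x-x^{-2}$ increases from $1/3$ on $(0,\pi)$:
$$\frac{M^2}{S_M}-\frac1{S_1}=M^2\gamma(M\theta/2)-\gamma(\theta/2)\ge\frac{M^2-1}3\ge4V.\qquad∎$$

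### 3.6. The range $\theta\ge\sqrt{15}/L$

Split the parts of $\alpha$ into two groups with sums $k$ and $M$. Let $W$ be $[d]$ times the product of the $q$-multinomial coefficients of the two groups. The Gaussian binomial ${M+k-1\brack k}$ is the complete symmetric function of degree $k$ evaluated at $1,q,\dots,q^{M-1}$. Expanding it in power sums gives
$$F=\frac W{[M]}{M+k-1\brack k}=\frac W{[M]}\cdot\frac1{k!}\sum_{\tau\in \mathfrak S_k}\ \prod_{\text{cycle lengths }\ell\text{ of }\tau}[M]_{q^\ell}.$$
Let $F_c$ be the contribution of the permutations with exactly $c$ fixed points. Then $F_c(e^{-t})/F(e^{-t})=\Pr(C=c)$.

For $c\ge1$, $F_c$ is $[M]^{c-1}$ times a polynomial with nonnegative coefficients, and $\deg F_c\le D$. So $|F_c(q)|\le\eta^{c-1}F_c(e^{-t})$.

By subtraction, $F_0$ is also a polynomial of degree at most $D$. It is therefore the truncation to degree $D$ of
$$(1-q)\cdot[M]F_0\cdot\sum_{0\le l\le D/M}q^{lM},$$
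where $[M]F_0$ has nonnegative coefficients. The sum $\sum_{0\le l\le D/M}e^{-lMt}$ is at most $n+1\le2L$ if $L=4n/5$, and at most $2$ if $L=5/t$. Thus
$$|F_0(q)|\le4LP\,F_0(e^{-t})\le21P^2F_0(e^{-t}).$$

Combining these bounds with Lemma 6, whenever $\eta\le\eta_*\le1$ and $\eta_*>0$ we get
$$|\phi(\theta)|\le21P^2\Pr(C\le4)+\frac2{\eta_*}\Big(\frac\eta{\eta_*}\Big)^4e^{-\lambda(1-\eta_*)}.\tag{15}$$

**The first term of (15).** By (14) and $L\le P/0.191$, its total contribution to $\mathcal I$ is at most
$$42\pi\sigma^3P^2\Pr(C\le4)\le8\lambda^3P^5\Pr(C\le4).$$
Lemma 6 with $\eta=1/4$ gives $\Pr(C\le4)\le512e^{-3\lambda/4}$. There are three cases.

- If $P\le k$, then $P\le2\lambda$. The contribution is at most $2^{17}\lambda^8e^{-3\lambda/4}$, with $\lambda\ge100$.
- If $k<P\le k^3$, then $\lambda\ge k/2\ge192$ and $P\le(2\lambda)^3$. The contribution is at most $2^{27}\lambda^{18}e^{-3\lambda/4}$.
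- If $P>k^3$, we count directly. A permutation with at most four fixed points has at most $2+k/2$ cycles, while the identity has weight $P^k$. So $\Pr(C\le4)\le k!\,P^{2-k/2}\le P^{2-k/6}$, and the contribution is at most $8P^{10-k/6}$.

In each case the contribution is below $0.001$.

**The second term on $[\sqrt{15}/L,5/L]$.** Lemma 7 allows $\eta_*=7/8$. By (14), the contribution is at most
$$\frac{125-15^{3/2}}3\cdot\frac{16}7\,(0.0055\lambda^2)^{3/2}e^{-\lambda/8}<0.08.\tag{16}$$
Here and in (17), the bound decreases for $\lambda\ge100$, so it suffices to evaluate it at $\lambda=100$.

**The second term on $[5/L,\pi]$.** Lemma 7 allows $\eta_*=0.81$. It also gives
$$\int_0^\pi4\sin^2(\theta/2)\,\eta^4\,d\theta\le\frac1V\int_0^\pi\frac{d\theta}{1+4V\sin^2(\theta/2)}=\frac{\pi}{V\sqrt{1+4V}}\le\frac\pi2V^{-3/2}.$$
So the contribution is at most
$$\frac\pi{0.81^5}\Big(\frac{0.0055\lambda^2}{0.0212}\Big)^{3/2}e^{-0.19\lambda}<0.01.\tag{17}$$

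Adding all the contributions,
$$\mathcal I>0.37-0.16-0.06-0.001-0.08-0.01>0.$$
This proves Theorem 2. Together with Section 2 and [Stu, Theorem 1.2], it proves Theorem 1 for $d=1$. ∎

## 4. Proof of Theorem 3

We express the polynomial as a sum of HOMFLY coefficients of $g$ knots. The choice of knots was suggested by Neguţ's formula for the generators of the elliptic Hall algebra [Neg]. Notation in this section is independent of Section 3.

Put $q=v^2$, $z=v-v^{-1}$ and $\langle m\rangle=(v^m-v^{-m})/z$. An *$\mathfrak{sl}_2$-character* is a nonnegative integer combination of the Laurent polynomials $q^s+q^{s-2}+\dots+q^{-s}$ with $s\in\mathbb Z_{\ge0}$. Its product with $1+q$ is unimodal.

Let $\mathcal H_c$ be the Hecke algebra with braid generators $T_1,\dots,T_{c-1}$ and relations $T_i^2=zT_i+1$. Let $\chi_\lambda$ be its irreducible characters. Let $\varepsilon_\lambda$ be the value of the corresponding symmetric group character on a long cycle. It is $(-1)^i$ if $\lambda$ is a hook with leg length $i$, and $0$ if $\lambda$ is not a hook. Define the Markov trace
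$$\operatorname{Tr}(x)=\sum_{\lambda\vdash c}\chi_\lambda(x)\,s_\lambda[X],\qquad p_l[X]=\frac{a^l-a^{-l}}{v^l-v^{-l}},$$
and define $R_j(x)$ by $z\operatorname{Tr}(x)=\sum_j(-1)^ja^{c-2j}R_j(x)$. Write $\delta=T_1\cdots T_{c-1}$.

We use the following known results.

**(K1)** [Jon] For a braid $\beta$, $z\operatorname{Tr}(\beta)$ is a power of $a$ times $(a-a^{-1})$ times the reduced HOMFLY polynomial of its closure.

**(K2)** (Hogancamp–Mellit [HM]; see [CGHM, §1.2] for this braid presentation.) If the closure of $(T_1\cdots T_i)\,\delta^{m}\,(T_2\cdots T_{c-1})^l$ is a knot, where $0\le i<c$ and $m,l\ge0$, then its triply graded homology is supported in homological degrees of a single parity. The grading here is that of the Rouquier complex, so the sign in the Euler characteristic is given by homological plus Hochschild degree.

**(K3)** (Gorsky–Hogancamp–Mellit [GHM, §1.5].) The reduced triply graded homology of a knot, whose Euler characteristic is the reduced HOMFLY polynomial, has an operator preserving the $a$-degree and raising the $v$-degree by $4$. For $s\ge0$, its $s$-th power maps $v$-degree $-2s$ isomorphically onto $v$-degree $2s$. Thus the graded dimension in each $a$-degree is an $\mathfrak{sl}_2$-character.

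**(K4)** (Aiston; see [Mor, Theorem 3].) Let $A_l=T_1^{-1}\cdots T_l^{-1}T_{l+1}\cdots T_{g-1}\in\mathcal H_g$ for $0\le l<g$. The annular closures of the $A_l$ sum to $\langle g\rangle$ times the $g$-th power sum. Equivalently, $\sum_l\chi_\mu(A_l)=\langle g\rangle\varepsilon_\mu$ for every $\mu\vdash g$.

**Step 1: the knots.** For $0\le l<g$ define the positive braid
$$\beta_l=(T_1\cdots T_{g-1-l})\,\delta^{b-l}\,(T_2\cdots T_{c-1})^l .$$
Since $\delta T_i\delta^{-1}=T_{i+1}$ for $i\le c-2$, the last factor is $(T_1^{-1}\delta)^l=T_1^{-1}\cdots T_l^{-1}\delta^l$. Moving it to the front shows that $\beta_l$ is conjugate to $A_l\delta^b$. The $g$-cycle underlying $A_l$ joins the $g$ cycles underlying $\delta^b$, so $\beta_l$ closes to a knot.

By (K1)–(K3), there is a sign, independent of $j$, such that every $\pm R_j(\beta_l)$ is an $\mathfrak{sl}_2$-character.

This sign is $+$. Indeed, $\operatorname{tr}=z^{c-1}R_0$ is the Markov trace with $\operatorname{tr}(1)=1$ and $\operatorname{tr}(xT_{c-1})=z\operatorname{tr}(x)$ for $x\in\mathcal H_{c-1}$. A positive braid is a nonzero $\mathbb N[z]$-combination of standard basis elements $T_w$. Each $T_w$ lies in $\mathcal H_{c-1}$ or equals $T_uT_{c-1}T_{u'}$ with $u,u'\in \mathfrak S_{c-1}$. By induction on $c$, the trace $\operatorname{tr}$ of any positive braid is positive for $v>1$. So every $R_j(\beta_l)$ is an $\mathfrak{sl}_2$-character.

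**Step 2: their characters.** We claim that
$$\sum_{l=0}^{g-1}\chi_\lambda(\beta_l)=\langle g\rangle\,v^{2b\kappa(\lambda)/c}\,\varepsilon_\lambda,\tag{18}$$
where $\kappa(\lambda)$ is the sum of the contents of the cells of $\lambda$. The argument follows Rosso and Jones [RJ].

Conjugation by $\delta^b$ cyclically permutes the $c/g$ commuting copies of $\mathcal H_g$ on consecutive blocks of strands, and $(\delta^b)^{c/g}$ is central. For $x,y\in\mathcal H_g$, moving $y$ around the trace $c/g$ times therefore gives $\chi_\lambda(xy\delta^b)=\chi_\lambda(yx\delta^b)$. Hence
$$\chi_\lambda(x\delta^b)=\sum_{\mu\vdash g}\chi_\lambda(e_\mu\delta^b)\,\chi_\mu(x),$$
where $e_\mu\in\mathcal H_g$ is a primitive idempotent of type $\mu$.

By cyclicity and idempotence, we may replace $e_\mu$ here by the product of its $c/g$ conjugates under powers of $\delta^b$. This product is an idempotent commuting with $\delta^b$. The full twist $\delta^c$ acts in the representation $\lambda$ by the scalar $v^{2\kappa(\lambda)}$. So $\chi_\lambda(e_\mu\delta^b)$ is $v^{2b\kappa(\lambda)/c}$ times a sum of roots of unity.

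By (K4), the left side of (18) is therefore $\langle g\rangle v^{2b\kappa(\lambda)/c}$ times a constant. At $v=1$ each $\beta_l$ becomes a long cycle, so the constant is $\varepsilon_\lambda$. This proves (18).

**Step 3: the sum.** For the hook $\lambda=(c-i,1^i)$ we have $2\kappa(\lambda)/c=c-1-2i$. Write $h_m$ and $e_m$ for the complete and elementary symmetric functions. By (18) and the Cauchy identity, in plethystic notation,
$$z\sum_l\operatorname{Tr}(\beta_l)=z\langle g\rangle\sum_{i=0}^{c-1}(-1)^iv^{b(c-1-2i)}s_{(c-i,1^i)}[X]=\frac{\langle g\rangle}{\langle b\rangle}\,h_c\big[(a-a^{-1})\langle b\rangle\big].$$
Comparing coefficients of $a^{c-2j}$ gives
$$\sum_{l=0}^{g-1}R_j(\beta_l)=\frac{\langle g\rangle}{\langle b\rangle}\,e_j\big[\langle b\rangle\big]\,h_{c-j}\big[\langle b\rangle\big].$$
Up to a power of $v$, the right side equals
$$\frac{[g]}{[b]}{b\brack j}{b+c-j-1\brack c-j}=[g]\frac{[b+c-j-1]!}{[j]!\,[b-j]!\,[c-j]!}.$$
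The left side is an $\mathfrak{sl}_2$-character by Step 1. This proves Theorem 3 and completes the proof of Theorem 1. ∎

## References

- [And] G. E. Andrews, The Friedman–Joichi–Stanton monotonicity conjecture at primes, *DIMACS Ser. Discrete Math. Theoret. Comput. Sci.* 64 (2004), 9–15.
- [BEG] Yu. Berest, P. Etingof, V. Ginzburg, Finite-dimensional representations of rational Cherednik algebras, *Int. Math. Res. Not.* (2003).
- [CGHM] C. Caprau, N. González, M. Hogancamp, M. Mazin, Khovanov–Rozansky homology of Coxeter knots and Schröder polynomials for paths under any line, arXiv:2407.18123.
- [GHM] E. Gorsky, M. Hogancamp, A. Mellit, Tautological classes and symmetry in Khovanov–Rozansky homology, arXiv:2103.01212.
- [GL] P. Galashin, T. Lam, Positroids, knots, and $q,t$-Catalan numbers, *Duke Math. J.* 173 (2024).
- [Hai] M. Haiman, Conjectures on the quotient ring by diagonal invariants, *J. Algebraic Combin.* 3 (1994), 17–76.
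- [HM] M. Hogancamp, A. Mellit, Torus link homology, arXiv:1909.00418.
- [Jon] V. F. R. Jones, Hecke algebra representations of braid groups and link polynomials, *Ann. of Math.* 126 (1987), 335–388.
- [Mor] H. R. Morton, Power sums and Homfly skein theory, arXiv:math/0111101.
- [Neg] A. Neguţ, The shuffle algebra revisited, *Int. Math. Res. Not.* (2014).
- [OR] A. M. Odlyzko, L. B. Richmond, On the unimodality of high convolutions of discrete distributions, *Ann. Probab.* 13 (1985), 299–306.
- [Pre] T. Prellberg, A positivity conjecture of Prellberg and Stanton, arXiv:2610.26878.
- [Qin] C. Qin, Unimodality of the $q$-super Catalan polynomials, arXiv:2611.38062.
- [RJ] M. Rosso, V. Jones, On the invariants of torus knots derived from quantum groups, *J. Knot Theory Ramifications* 2 (1993), 97–112.
- [Sta] R. P. Stanley, Log-concave and unimodal sequences in algebra, combinatorics, and geometry, *Ann. New York Acad. Sci.* 576 (1989), 500–535.
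- [Stu] E. Stucky, Parity-unimodality and a cyclic sieving phenomenon for necklaces, arXiv:1812.04578.
- [XZ] G. Xin, Y. Zhong, On parity unimodality of $q$-Catalan polynomials, *Electron. J. Combin.* 27(1) (2020), P1.3.
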